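\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\title{Sharp Non-vanishing of Asymptotic Adjoint Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

This paper determines exactly where certain rows of the Betti table of a very positive embedding begin and end. We sharpen Zhou's non-vanishing theorem for adjoint line bundles \cite{Z}. We also show that for arbitrary line bundles the sharp bound need not be a polynomial.

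Let $X$ be a smooth complex projective variety of dimension $n\ge2$, let $A$ be very ample, and put $L_d=dA$. For a line bundle $B$, let $K_{p,q}(X,B;L_d)$ be the space of minimal $p$-th syzygies of degree $p+q$ of $\bigoplus_mH^0(B+mL_d)$ over $\operatorname{Sym}H^0(L_d)$. Ein and Lazarsfeld \cite{EL} showed that for $1\le q\le n$ and $d\gg0$ almost all of these groups are nonzero. Park \cite{P1}, \cite[Thm.~1.1]{P2} proved that the nonzero ones fill an interval,
\[K_{p,q}(X,B;L_d)\ne0\iff p_q^-(d)\le p\le p_q^+(d),\]
and found the orders of growth of $p_q^-(d)$ and $h^0(L_d)-p_q^+(d)$.

Call $B$ \emph{adjoint} if $B=K_X+bA+P$ with $b\ge n+1$ and $P$ globally generated. For a subscheme $Z\subset X$ put
\[\phi_d(Z,B)=\chi(Z,L_d)-h^{\dim Z}(Z,B).\]
For adjoint $B$, Zhou's bounds can be written as
\[p_q^-(d)\le\phi_d(Z,B)-q+1,\qquad p_q^+(d)\ge h^0(L_d)-\phi_d(W,K_X-B)-q-1,\tag{$*$}\]
for $q\ge2$ and for $q\le n-1$ respectively. Here $Z$ and $W$ are particular complete intersections, of dimensions $q-1$ and $n-q$. Ein, Erman and Lazarsfeld \cite{EEL} gave effective bounds for arithmetically Cohen--Macaulay varieties. We first check that $(*)$ holds for many other $Z$ and $W$ (Prop.~\ref{nonvan}). The real question is whether the best choice is sharp, and we study it when $Z$ or $W$ is a curve.

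By a \emph{curve} we mean a closed subscheme of pure dimension one without embedded points. Degrees are taken with respect to $A$. A curve $Z$ \emph{carries} a sheaf $\F$ if $H^1(Z,\F|_Z)\ne0$, or equivalently if $\Hom(\F,\omega_Z)\neq0$. Complete intersections of large degree carry $B$. Let $\delta$ be the least degree of a curve in $X$ carrying $B$, and call the carrying curves of degree $\delta$ \emph{minimal}. We say that $B$ is \emph{tame} if $n=2$, or if each minimal curve $Z$ either is reduced or satisfies $\omega_Z\cong B|_Z$.

\begin{thm*}
In the following statements $d$ is sufficiently large.
\begin{enumerate}[(a)]
\item If $B$ is adjoint, then
\[p_{n-1}^+(d)=h^0(L_d)-n-\min_C\big\{(L_d+K_X-B)\cdot C+2-2p_a(C)\big\},\]
where $C$ runs over the integral curves of least degree in $X$.
\item For every line bundle $B$ one has $p_2^-(d)=\delta d+O(1)$. If $B$ is tame, then
\[p_2^-(d)=\min_Z\big\{\chi(Z,L_d)-h^1(Z,B)\big\}-1,\]
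where $Z$ runs over the minimal curves.
\item There is a triple $(X,A,B)$ with $n=4$ for which $p_2^-(d)$ is not eventually a polynomial in $d$. In particular, tameness cannot be omitted from \textup{(b)}.
\end{enumerate}
\end{thm*}

For example, let $X\subset\P^3$ be a smooth cubic and let $B=K_X+3A$. Zhou's theorem gives $K_{p,1}\ne0$ up to $p=h^0(L_d)-3d+7$. Since $X$ contains lines, part (a) shows that this row ends exactly at $p=h^0(L_d)-d-1$.

We do not prove sharpness of the other endpoints, and we give no explicit lower bound for $d$. The bundle in (c) is not adjoint, and we do not know whether (b) needs tameness when $B$ is adjoint.

Producing syzygies from subvarieties is an established idea \cite{OP,EGHP,EL}; the work here lies in the converse. Starting from a syzygy, we lower $d$ one hypersurface at a time. Each step leaves a bounded number of points on that hypersurface, and these points trace out a minimal curve $Z$. A count on $Z$ gives the formula, provided that the hypersurfaces are general with respect to $Z$. This is the main difficulty, because $Z$ is found only after the hypersurfaces are chosen. We resolve it by using that the construction depends on their equations polynomially, with degree $O(d)$.

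The proof uses Raicu's passage to an ambient projective space \cite{R}, Park's vanishing argument \cite{P1} and Green's linear syzygy theorem \cite{G3}. The use of Serre vanishing on products of a variety is modeled on \cite{EL2,ELY}. Parts (a) and (b) are proved in \S1. Examples, including (c), are in \S2.

\section{Proof of the main result}

Let $L=L_d$ with $d\gg0$, and let $M_L$ be the kernel of $H^0(L)\otimes\O_X\to L$. For a coherent sheaf $\F$ and $2\le q\le n+1$,
\begin{equation}\label{kos}
K_{p,q}(X,\F;L)=H^{q-1}(\wedge^{p+q-1}M_L\otimes L\otimes\F),
\end{equation}
and this vanishes for $p\le\epsilon d^{q-1}$, where $\epsilon>0$ is independent of $d$ \cite[Thm.~1.1, Prop.~2.1]{P1}. If $B$ is adjoint, Kodaira vanishing and duality \cite[Prop.~3.5]{EL} give
\begin{equation}\label{dual}
p_q^+(d;B)=h^0(L_d)-1-n-p^-_{n+1-q}(d;K_X-B).
\end{equation}

\begin{prop}\label{nonvan}
Let $Z,W\subset X$ be generically Gorenstein subschemes without embedded components, of pure dimensions $q-1$ and $n-q$, and let $d\gg0$. The first inequality in $(*)$ holds for any $B$, if $q\ge2$ and $H^{q-1}(Z,B)\ne0$. The second holds for adjoint $B$, if $q\le n-1$ and $H^{n-q}(W,K_X-B)\ne0$.
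\end{prop}

\begin{proof}
By \eqref{dual} it suffices to prove the first. Let $\eta_1,\dots,\eta_\kappa$ be a basis of $H^0(\omega_Z\otimes B^{-1})$, and put $p=h^0(Z,L)-\kappa-q+1$. Choose an injection $\omega_Z\otimes B^{-1}\to L|_Z$, and let $w_i$ be the image of $\eta_i$. Then $w_i\eta_j=w_j\eta_i$. Hence
\[\sum(-1)^iw_1\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_\kappa\otimes\eta_i\]
is a nonzero section of $\wedge^{\kappa-1}M_{L|_Z}\otimes\omega_Z\otimes B^{-1}$. By duality on $Z$, the group $H^{q-1}(Z,\wedge^{p+q-1}M_{L|_Z}\otimes L\otimes B)$ is nonzero. Now $M_{L|_Z}$ is a summand of $M_L|_Z$, and $K_{p-1,q+1}(X,I_Z\otimes B;L)=0$ because $p=O(d^{q-1})$. By \eqref{kos}, $K_{p,q}(X,B;L)$ surjects onto this group.
\end{proof}

For a curve $Z$ and a nonzero map $\eta$ from a sheaf to $\omega_Z$, let $Z_\eta\subset Z$ be the curve defined by the annihilator of $\eta$. Write $B(t)=B+tA$.

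\begin{lem}\label{bound}
Suppose $\deg Z$ and $|t|$ are bounded. Then $h^1(Z,B(t))$ is bounded, and each nonzero $\eta:B(t)\to\omega_Z$ induces an injection $B(t)|_{Z_\eta}\to\omega_{Z_\eta}$ whose cokernel has bounded length. Minimal curves are generically Gorenstein and have finitely many Hilbert polynomials.
\end{lem}

\begin{proof}
A general hyperplane section of $Z$ imposes at least $\min(t+1,\deg Z)$ conditions on forms of degree $t\ge0$. Hence
\begin{equation}\label{h1}
h^1(\O_Z(t-1))-h^1(\O_Z(t))\le\max(0,\deg Z-t-1)\qquad(t\ge0),
\end{equation}
and the left side is at most $\deg Z$ for every $t$. This bounds $h^1(\O_Z(t))$, and therefore $h^1(Z,B(t))$. The cokernel has length $-2\chi(\O_{Z_\eta})-B(t)\cdot Z_\eta$, which is thus bounded. If $Z$ is minimal and $t=0$, then $Z_\eta=Z$, so $\omega_Z$ is generically invertible. The nonnegativity of the length then bounds $\chi(\O_Z)$ from above as well.
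\end{proof}

So $c_0=\min_Z\{\chi(\O_Z)-h^1(Z,B)\}+1$ exists, where $Z$ runs over the minimal curves. Embed $X$ in $\P=\P^r$ with $\O_X(1)=A$. Let $S$ be the coordinate ring of $\P$, and set
\[M_d=\ker(S_d\otimes\O_\P\to\O_\P(d)),\qquad T^d_m(\F)=H^1(\P,\wedge^{m-1}M_d\otimes\F(d))\quad(m\ge1).\]
For $d\gg0$, $M_d|_X$ is the sum of $M_{L_d}$ and a trivial bundle. So the least $m$ with $T_m^d(B)\ne0$ is $p_2^-(d)+2$. By Prop.~\ref{nonvan} it is at most $\delta d+c_0$, and we must bound it from below.

Fix a countable algebraically closed field $\mathbb K\subset\C$ over which the data under discussion are defined. A tuple of forms is \emph{generic} if its coefficients are algebraically independent over $\mathbb K$. Generic tuples of the same degrees are conjugate under $\operatorname{Aut}(\C/\mathbb K)$, so a numerical bound valid for one is valid for all. At most $r$ forms of a generic tuple vanish at any point of $\P$.

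\subsection{Lowering the degree}
Let $0\ne f\in S_k$ define $D\subset\P$. For $d>k$ put
\[\Sigma_{f,d}=M_d/fM_{d-k}=\ker\big((S/f)_d\otimes\O_\P\to\O_D(d)\big),\qquad E_d(f,j)=(\wedge^j\Sigma_{f,d})(k).\]
These are vector bundles, and $\Sigma_{f,d}$ is the secant sheaf of \cite[\S3]{EL}. We call $E_d(f,j)$ a \emph{layer}. Multiplication by $f$ gives an exact sequence
\begin{equation}\label{layer}
0\to\wedge^j(S/f)_d\otimes\O_\P\to E_d(f,j)\to(\wedge^jM_{\O_D(d)})(k)\to0,
\end{equation}
whose last term is a summand of $(\wedge^jM_d)(k)|_D$.

The next lemma is Park's argument \cite[\S3]{P1}, applied to tensor products.

\begin{lem}\label{park}
Let $\F$ be $\rho$-regular. Let $\mathcal M$ be a tensor product of $N$ bundles, each of the form $M_d$ or $\Sigma_{f,d+k}$ with $d\ge e$. Then $H^i(\mathcal M\otimes\F(t))=0$ for $i\ge2$ and $t\ge\rho+r+rN/e$.
\end{lem}

\begin{proof}
Resolving $\F$ and the bundles $\Sigma$, we reduce to showing that $H^i(\bigotimes_bM_{d_b}\otimes\O(t))=0$ for $i\ge2$, $d_b\ge e$ and $te\ge rN$. We use induction on $r$, the case $r=1$ being trivial. It suffices to prove vanishing after pulling back by the finite map $\sigma:\P^{r-1}\times\P^1\to\P^r$ which multiplies binary forms. Restriction to the hyperplanes $\sigma(\P^{r-1}\times\{z\})$ gives
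\[0\to S_{d-1}\otimes\O(0,-r)\to\sigma^*M_d\to M_d'\boxtimes\O(d)\to0,\]
where $M'_d$ is the kernel bundle on $\P^{r-1}$. So the pullback is filtered by sums of the bundles
\[\Big(\bigotimes_{b\in I}M'_{d_b}\Big)(t)\boxtimes\O\Big(t+\sum_{b\in I}d_b-r(N-|I|)\Big).\]
By induction only $H^1\otimes H^1$ can contribute. Each $M'_d$ is $1$-regular, so the first factor has $H^1=0$ unless $|I|>t$. In that case the second factor has nonnegative degree.
\end{proof}

We record two consequences. Fix a $\rho$-regular sheaf $\F$ and positive integers $c,k,J$.

\smallskip
\noindent\textbf{(V1)} Let $d$ be large, independently of $s\ge0$. Let $\mathcal M$ be a summand of a product of at most $cd+sJ$ bundles as in the lemma, with $e=d/3$. Then $\mathcal M\otimes\F(d+sk)$ has no cohomology in degrees $\ge2$. Consequently, if $\mathcal C_\bullet\to\G$ is a resolution by sums of such sheaves, then $H^1(\mathcal C_1)\to H^1(\mathcal C_0)\to H^1(\G)\to0$ is exact.

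\smallskip
\noindent\textbf{(V2)} Let $\G=\F\otimes\bigotimes_{l=1}^sE_{d_l}(f_l,j_l)$ with $j_l\le J$ and $d_l\ge d+k$. If $s>\rho+r+rc$, $d\ge rsJ$ and $m\le cd$, then $H^2(\wedge^mM_d\otimes\G)=0$. Hence $T^d_m(\G)$ is a quotient of $\wedge^mS_d\otimes H^1(\G)$.

\smallskip
We will use the following variant of McCoy's argument on zero divisors twice.

\begin{lem}\label{poly}
Let $R$ be a commutative $\C$-algebra, $N$ an $R$-module and $G$ an affine space. Suppose that $\lambda\in N\otimes\C[G]$ has degree less than $m$ and is annihilated by $\varphi_1,\dots,\varphi_m\in R\otimes\C[G]$. Then $\varphi_1(g)\cdots\varphi_m(g)\lambda=0$ for every $g\in G$.
\end{lem}

\begin{proof}
This polynomial has degree less than $m$. It equals $\prod(\varphi_i(g)-\varphi_i)\lambda$, so it vanishes to order at least $m$ at $g$.
\end{proof}

\begin{lem}\label{add}
Fix $\F,c,k$, and put $J=3(r+1)ck$. Let $d$ be large, independently of $s\ge0$. Let $m\le cd$, and let $\G=\F\otimes\bigotimes_{l=1}^sE_{d_l}(f_l,j_l)$ with $j_l\le J$ and $d_l\ge d$. Given $0\ne\lambda\in T_m^d(\G)^*$ and $f\in S_k$, let $\lambda_j(f)$ be the pullback of $\lambda$ under the map
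\[\wedge^{m-1-j}M_{d-k}\otimes\wedge^jM_d\to\wedge^{m-1}M_d\]
induced by $f$. Let $j$ be least such that $\lambda_j$ is not identically zero. Then $j\le J$, and for $f\neq0$ the functional $\lambda_j(f)$ descends to $T^{d-k}_{m-j}(\G\otimes E_d(f,j))$.
\end{lem}

\begin{proof}
Such a $j$ exists because $\lambda_{m-1}=\lambda$. Since $\lambda_{j-1}=0$, descent follows from (V1) and the resolution of $\wedge^j\Sigma_{f,d}$ by the bundles $\operatorname{Sym}^iM_{d-k}\otimes\wedge^{j-i}M_d$.

To bound $j$, consider the $S^{\otimes j}$-module
\[\bigoplus_{e_1,\dots,e_j\ge d/2}H^1(\wedge^{m-1-j}M_{d-k}\otimes M_{e_1}\otimes\dots\otimes M_{e_j}\otimes\G(d)).\]
It is generated in its lowest multidegree, by (V1) and the exact Koszul complexes
\[\cdots\to\wedge^2S_1\otimes M_{e-1}\to S_1\otimes M_e\to M_{e+1}\to0.\]
View $\lambda_j$ as a nonzero polynomial in $f$, of degree less than $m$, with values in the graded dual of this module. Since $\lambda_{j-1}=0$, it is killed by $f$ acting in any one of the $j$ factors. Apply Lemma \ref{poly} at the points $f=x_i^k$, where $x_0,\dots,x_r$ are the coordinates. We find that $\lambda_j$ is killed by any product of $m$ copies of $x_i^k$, distributed arbitrarily among the factors.

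A monomial of degree $\lfloor d/2\rfloor$ is divisible by a product of at least $d/3k$ powers $x_i^k$. If $j>J$, then $jd/3k\ge(r+1)m$. So every monomial of degree $\lfloor d/2\rfloor$ in each factor kills $\lambda_j$. This forces $\lambda_j=0$, a contradiction.
\end{proof}

\subsection{Finding a curve}
Fix $f$ and $j$. Let $R\subset\bigoplus_d(S/f)_d^{\otimes j}$ be the subalgebra generated by the tensors $x^{\otimes j}$ with $x\in S_1$. These have no common zero on $D^j$. So the points of $Y=\operatorname{Proj}R$ are the effective zero-cycles $\gamma$ of degree $j$ on $D$, and $\bigoplus_d\wedge^j(S/f)_d$ is a finite $R$-module. Let $\mathcal U$ be the associated sheaf on $Y$. The module $\bigoplus_dE_d(f,j)$ defines a subsheaf $\mathcal E\subset\O(k)\boxtimes\mathcal U$ on $\P\times Y$. By finite generation, the Koszul complex
\begin{equation}\label{gen}
\cdots\to\wedge^2R_1\otimes E_{d-1}(f,j)\to R_1\otimes E_d(f,j)\to E_{d+1}(f,j)\to0
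\end{equation}
is exact for $d\gg0$.

Let $U_\gamma$ be the fiber of $\mathcal U$ at $\gamma=y_1+\dots+y_j$, and let $E_\gamma$ be the image of $\mathcal E$ in $U_\gamma\otimes\O_\P(k)$. Let $\mathfrak a_\gamma\subset\O_\P$ be the ideal generated by the forms
\[\prod_{b=1}^j\big(x'(y_b)x-x(y_b)x'\big),\qquad x,x'\in S_1.\]
Its zero set is the support of $\gamma$, and its colength is at most $j^r$ by B\'ezout's theorem.

\begin{lem}\label{local}
\begin{enumerate}[(i)]
\item The sheaves $\mathcal E$ and $\O(k)\boxtimes\mathcal U$ agree away from $\{(y,\gamma):y\in\gamma\}$. Moreover $E_\gamma$ contains $(\mathfrak a_\gamma+(f))\,U_\gamma\otimes\O(k)$.
\item If $0\ne\alpha\in U_\gamma^*$, then $\alpha(E_\gamma)=\mathfrak b(k)$ for an ideal $\mathfrak b$ of colength at most $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The linear form $\ell_y=x(y)x'-x'(y)x$ vanishes at $y$. So $\ell_y^{\otimes j}$ multiplies $\wedge^j(S/f)_d\otimes\O(-j)$ into $\wedge^j\Sigma_{f,d+1}$. Together with \eqref{layer}, this gives (i).

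For (ii), take $d\gg0$ and $u_1,\dots,u_j\in S_d$ with $\alpha(u_1\wedge\dots\wedge u_j)=1$. For any $u_0\in S_d$, the form $\sum(-1)^i\alpha(u_0\wedge\dots\widehat{u_i}\dots\wedge u_j)u_i$ lies in $\mathfrak b$. Hence $u_1,\dots,u_j$ span $(\O/\mathfrak b)(d)$.
\end{proof}

Now take generic $f_1,\dots,f_s\in S_k$, defining divisors $D_l$, and integers $j_1,\dots,j_s$. From here on $R$ denotes the tensor product of the corresponding rings, and $Y=\prod Y_l$. For $\gamma=(\gamma_l)\in Y$ put $U_\gamma=\bigotimes U_{\gamma_l}$. Let $\F[\gamma]$ be the image of $\F\otimes\bigotimes E_{\gamma_l}$ in $U_\gamma\otimes\F(sk)$.

\begin{lem}\label{fiber}
If $H^2(\F(sk))=0$, the multigraded $R$-module $\bigoplus_{(d_l)}H^1(\F\otimes\bigotimes_lE_{d_l}(f_l,j_l))$ agrees in large degrees with the section module of a coherent sheaf on $Y$ whose fiber at $\gamma$ is $H^1(\F[\gamma])$.
\end{lem}

\begin{proof}
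Put $\mathcal X=\F\otimes\bigotimes\mathcal E_l$, and let $\pi:\P\times Y\to Y$ be the projection. By Serre vanishing the sheaf is $R^1\pi_*\mathcal X$. Near $\gamma$, generators of the maximal ideal give a map $\mathcal X^{\oplus N}\to\mathcal X$. Its kernel and its image map to sheaves of the form $\F(sk)\boxtimes\mathcal N$, isomorphically outside a closed set finite over $Y$. So both have $R^2\pi_*=0$, and the fiber is $H^1(\mathcal X|_{\P\times\gamma})$. Finally, $\mathcal X|_{\P\times\gamma}\to\F[\gamma]$ is onto, with kernel of finite length.
\end{proof}

\begin{lem}\label{curve}
There is a constant $a=a(r,J)$ with the following property. Let $\F$ be $\rho$-regular, let all $j_l\le J$, and let $s$ be large in terms of $r,J,\rho$. If $H^1(\F[\gamma])\ne0$, then a curve of degree at most $a$ carries $\F[\gamma]$.
\end{lem}

\begin{proof}
Each point lies on at most $r$ of the $D_l$. So $\prod\mathfrak a_{\gamma_l}$ has colength at most $c's$, where $c'$ depends only on $r$ and $J$. Let $I\subset S$ be its saturated ideal. We argue as in \cite{BGM}.

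Let $\Delta$ be the first difference of the Hilbert function of $S/I$. As $\sum\Delta(t)\le c's$, we have $\Delta(t_1)\le13c'\le t_1$ for some $t_1\in[s/4,s/3]$. By Macaulay's theorem $\Delta$ is nonincreasing from $t_1$ on. So $\Delta(t)=\Delta(t+1)\le13c'$ for some $t\in[t_1,s/2]$. This is maximal growth, so the reverse lexicographic generic initial ideal of $I$ has no generator of degree $t+1$.

Let $I'=(I_{\le t})$. By the crystallization principle \cite[Prop.~2.28]{G2}, $\operatorname{gin}(I')$ is generated by $\operatorname{gin}(I)_{\le t}$. Thus $I'$ is $t$-regular. It defines a scheme $W$ of dimension at most one, whose one-dimensional part has degree at most $a=13c'$.

Tensor a linear resolution of $I_W$ with $\F$. The result is exact off $W$, and $\dim W\le1$, so $H^1(I_W\cdot\F(sk))=0$. Since $\F[\gamma]$ contains $U_\gamma\otimes I_W\cdot\F(sk)$, the quotient by this subsheaf has $H^1\ne0$. That quotient is an $\O_W$-module, so the one-dimensional part of $W$ carries $\F[\gamma]$.
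\end{proof}

\begin{prop}\label{crude}
For each $c$ there is $a_1=a_1(r,c)$ with the following property. Suppose that $\operatorname{Supp}\F$ contains only finitely many integral curves of degree at most $a_1$, and that no curve of degree at most $a_1$ carries $\F$. Then $T^d_m(\F)=0$ for $m\le cd$ and $d\gg0$.
\end{prop}

\begin{proof}
Take $k=1$ and $a_1=a(r,6(r+1)c)$, and fix $s\gg0$. Suppose the conclusion fails for infinitely many $d$. Apply Lemma \ref{add} $s$ times with $2c$ in place of $c$, and then (V2). Lemmas \ref{fiber} and \ref{curve} give $\gamma$ and a nonzero map $\varphi:\F[\gamma]\to\omega_Z$ with $Z=Z_\varphi$ of degree at most $a_1$. No component of $Z$ lies in a generic hyperplane $D_l$. So multiplication by $f_1\cdots f_s$ gives a map $U_\gamma\otimes\F\to\F[\gamma]$ that is onto at the generic points of $Z$. Hence $Z$ carries $\F$, a contradiction.
\end{proof}

From now on $c=\delta+1$. Fix $k$ so large that $k\ge h^1(Z,B)$ for all minimal $Z$, and that a generic hypersurface of degree $k$ contains no curve of $X$ of degree at most $\max(\delta,a_1)$. This is possible because the integral curves of such degrees form a bounded family, and each imposes at least $k+1$ conditions. Put $J=3(r+1)ck$. Call $f\in S_k$ \emph{good} if it vanishes on no integral curve of $X$ of degree at most $\delta$. This is an open condition.

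Prop.~\ref{crude} allows us to discard layers.

\begin{lem}\label{drop}
Let $d$ be large, independently of $s$. Let $m\le cd$, $j_l\le J$ and $d_l\ge d$, and let $(f_l)$ be generic. Replacing any one layer by its trivial subsheaf in \eqref{layer} induces a surjection onto $T^d_m(B\otimes\bigotimes_{l=1}^sE_{d_l}(f_l,j_l))$.
\end{lem}

\begin{proof}
Put $X_I=X\cap\bigcap_{l\in I}D_l$, and apply \eqref{layer} to every layer. The cokernel of the map of sheaves is filtered by sums of summands of the sheaves
\[B|_{X_I}\otimes\bigotimes_{l\in I}(\wedge^{j_l}M_{d_l})(k),\qquad 1\le|I|\le n.\]
The second factor is an $nJ$-regular bundle. By its linear resolution and (V1), it suffices that $T^d_m(B|_{X_I}(-nJ))=0$. This is Prop.~\ref{crude}. The bound on $d$ is uniform because the $X_I$ fall into finitely many conjugacy classes.
\end{proof}

\subsection{Passing to a minimal curve}
We need a fact from linear algebra.

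\begin{lem}\label{rankone}
Let $\Phi:U_1\otimes\dots\otimes U_b\to N$ be a nonzero map of finite-dimensional spaces, with $\dim N\le b$. Let $V_i\subset\Hom(U_i,N)$ be spanned by the maps obtained from $\Phi$ by fixing all other arguments. Then some $V_i$ contains a map of rank one.
\end{lem}

\begin{proof}
Let $Q$ be the quotient of $N^*\otimes\operatorname{Sym}(\bigoplus U_i)$ by the linear relations $V_i^\perp\subset N^*\otimes U_i$. Then $\Phi$ defines a nonzero functional on $Q_b$. If no $V_i$ contains a map of rank one, all fibers of $Q$ away from the origin vanish, so $Q$ has finite length. This remains true if we keep only $\dim N+\sum\dim U_i-1$ general relations. The resulting module is resolved by a Buchsbaum--Rim complex \cite[Thm.~A2.10]{E1}, so it has regularity $\dim N-1$. Hence $Q_b=0$, a contradiction.
\end{proof}

\begin{prop}\label{minimal}
Let $\Hh$ be a $\rho$-regular vector bundle on $\P$ with $h^0(\Hh(\rho))\le\rho'$. Assume it is generated by global sections at the generic point of each integral curve in $X$ of degree at most $\delta$. There are $\nu$ and $s_0$, depending on $\Hh$ only through $\rho$ and $\rho'$, with the following property. If $s\ge s_0$, all $j_l\le\delta k$, and $H^1(\Hh\otimes B[\gamma])\ne0$, then:
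\begin{enumerate}[(i)]
\item $j_l=\delta k$ for some $l$;
\item some minimal curve $Z$ carries $\Hh\otimes B$, and $Z\cap D_l$ is supported in $\gamma_l$ for all but $\nu$ indices $l$.
\end{enumerate}
\end{prop}

\begin{proof}
All bounds in this proof are independent of $s$ and $\gamma$. Lemma \ref{curve} gives a nonzero map $\varphi:\Hh\otimes B[\gamma]\to\omega=\omega_{Z'}$, where $Z'=Z'_\varphi\subset X$ has bounded degree.

Consider a nonzero map $\eta:B(t)\to\omega$ with $|t|$ bounded. By Lemma \ref{bound}, for all but boundedly many $l$ the divisor $D_l$ contains no component of $Z'$, misses the singular points of $Z'_{\rm red}$, and meets $Z'_\eta$ only where $\eta$ generates $\omega_{Z'_\eta}$. For such $l$ and any ideal $\mathfrak b$, we have the implication
\begin{equation}\label{impl}
\mathfrak b\eta\subset f_l\,\omega\ \Longrightarrow\ Z'_\eta\cap D_l\subset V(\mathfrak b)\text{ as schemes}.
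\end{equation}

\emph{Step 1: the components of $Z'$.} If $D_l$ contains a component of $Z'$, let $h_l$ be a general form of degree $j_l$ in $\mathfrak a_{\gamma_l}$. This concerns boundedly many $l$. For the other $l$ put $h_l=f_l$. By Lemma \ref{local}(i), each $v\in H^0(\Hh(\rho))\otimes U_\gamma$ gives a map
\[\eta=\varphi(vh_1\cdots h_s):B(t)\to\omega\]
with $|t|$ bounded. Moreover $\mathfrak a_{\gamma_l}\eta\subset f_l\omega$ whenever $h_l=f_l$.

Given a reduced component $C$ of $Z'$, we may choose $v$ with $C\subset Z'_\eta$. By \eqref{impl}, $C\cap D_l\subset V(\mathfrak a_{\gamma_l})$ for all but boundedly many $l$. At a smooth point of $C$, the order of $\mathfrak a_{\gamma_l}\O_C$ is the multiplicity of that point in $\gamma_l$. So $k\deg C\le j_l\le\delta k$. Since the $f_l$ are good, no $D_l$ contains a component of $Z'$. We have also shown that $Z'\cap D_l$ is supported in $\gamma_l$ with boundedly many exceptions.

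\emph{Step 2: a minimal subcurve.} Let $N=\Hom(\Hh\otimes B,\omega)$. Its dimension has a bound $b$, by Lemma \ref{bound}. Composing $\varphi$ with multiplication by $f_1\cdots f_s$ gives a nonzero map $\Phi:\bigotimes U_{\gamma_l}\to N$. Say that a map $U_{\gamma_l}\to N$ \emph{extends} if the corresponding map $U_{\gamma_l}\otimes\Hh\otimes B\to\omega$ extends to $E_{\gamma_l}\otimes\Hh\otimes B$. This is a linear condition, and it holds for every map obtained from $\Phi$ by fixing the other arguments.

Choose $t_0$ so that the ideals of all minimal curves are generated in degree $t_0$ as sheaves. Let $\nu_1$ bound the number of exceptions to \eqref{impl} for $t=0$ and $t=-t_0$. Select $b$ disjoint blocks of $2\nu_1+1$ indices, and fix the remaining arguments so that $\Phi$ stays nonzero. Apply Lemma \ref{rankone} to the blocks. We obtain one block $\beta$, a nonzero $\zeta\in N$, and nonzero $\alpha_l\in U_{\gamma_l}^*$ for $l\in\beta$, such that each $\alpha_l\otimes\zeta$ extends. By Lemma \ref{local}(ii),
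\[\mathfrak b_l\zeta\subset f_l\,\omega\qquad(l\in\beta)\]
for ideals $\mathfrak b_l$ of colength at most $j_l$.

Let $\eta=\zeta(v)\ne0$ with $v\in H^0(\Hh)$, and put $Z=Z'_\eta$. Then $Z$ carries $B$. For all but $\nu_1$ indices $l\in\beta$, \eqref{impl} gives
\[\delta k\le k\deg Z\le\operatorname{length}V(\mathfrak b_l)\le j_l\le\delta k.\]
So $Z$ is minimal, (i) holds, and $V(\mathfrak b_l)=Z\cap D_l$ for these $l$.

Now take any $v'\in H^0(\Hh)$ and any form $h$ of degree $t_0$ vanishing on $Z$. Then $h\zeta(v')\subset f_l\omega$ for at least $\nu_1+1$ indices $l$. If $h\zeta(v')$ were nonzero, this would contradict \eqref{impl} with $\mathfrak b=\O$. So $I_Z$ kills every $\zeta(v')$. It therefore kills $\zeta$, because $\Hh$ is generated by global sections at the generic points of $Z'$. Thus $Z$ carries $\Hh\otimes B$.
\end{proof}

The next lemma is the only place where tameness enters. We use Green's linear syzygy theorem \cite{G3}, \cite[Thm.~7.1]{E2} in the following form. Let $V\otimes N_0\to N_1$ be a linear map of finite-dimensional spaces, and let $\mathcal R$ be the affine cone of decomposable tensors in its kernel. If the Koszul map $\wedge^pV\otimes N_0\to\wedge^{p-1}V\otimes N_1$ is not injective, then $p\le\max(\dim N_0-1,\dim\mathcal R)$.

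Elements of the kernel of this Koszul map correspond to maps $\Psi:\wedge^{m}V\to N_0$, where $m=\dim V-p$, satisfying
\begin{equation}\label{cocycle}
\sum_{i=0}^m(-1)^iv_i\cdot\Psi(v_0,\dots,\widehat{v_i},\dots,v_m)=0.
\end{equation}
We call such a $\Psi$ an \emph{$m$-cocycle}.

\begin{lem}\label{count}
Suppose $B$ is tame. Let $e'\ge e\gg0$, and suppose that
\[m'+i_1+\dots+i_t<\delta(e'+tk)+c_0.\]
For a tuple $g=(g_1,\dots,g_t)$ of good forms put
\[\Hh_g=(\wedge^{m'-1}M_{e'})(e')\otimes\bigotimes_{b=1}^tE_e(g_b,i_b).\]
Then for every reduced curve $C\subset X$ there is such a tuple $g$ for which no minimal curve with support $C$ carries $\Hh_g\otimes B$.
\end{lem}

\begin{proof}
Let $Z$ be minimal with support $C$. Put $N_0=\Hom(B,\omega_Z)$ and $\kappa=\dim N_0\le k$. For $0\ne\eta\in N_0$, let $z(\eta)$ be the sum over $b$ of the lengths of $(\operatorname{coker}\eta)|_{V(g_b)}$. We claim that $g$ can be chosen so that, for all such $Z$ and all $i$,
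\begin{equation}\label{codim}
\{\eta\ne0:z(\eta)\ge i\}\text{ is empty or has codimension at least $i$ in }N_0.
\end{equation}

If $\omega_Z\cong B|_Z$, all these cokernels vanish. By tameness there are only finitely many other $Z$, and each is reduced or is a divisor on a smooth surface. For such $Z$ and general $g$, the $V(g_b)$ meet $C$ transversally in distinct smooth points. Then $z(\eta)$ is the length of the zero scheme of $\eta$ on the curvilinear scheme $Z\cap V(g_1\cdots g_t)$. This scheme has finitely many subschemes. So it suffices that those of length $i\le\kappa$ impose independent conditions on $N_0$.

Each such subscheme lies in one of finitely many irreducible $i$-dimensional families of subschemes of $Z$. If $Z$ is reduced, the family consists of $i$ distinct points on prescribed components. On a surface, it consists of disjoint curvilinear schemes of prescribed lengths, each supported at a smooth point of $C$ on a prescribed component, and no longer than the multiplicity of that component.

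No nonzero $\eta$ vanishes on a component of $C$, since $\eta$ generically generates $\omega_Z$. As the characteristic is zero, a general member lying inside $C$ therefore imposes independent conditions. So the dependent members form a family of dimension less than $i$. Containing any one of them imposes $i$ conditions on $g$, because $k\ge\kappa$. This proves the claim.

Now suppose $Z$ carries $\Hh_g\otimes B$. Put
\[V=S_{e'}\oplus S_e^{\oplus t},\qquad N_1=\Hom(B,\omega_Z(e'))\oplus\bigoplus_b\Hom(B,\omega_Z(e)|_{V(g_b)}),\]
and let $V\otimes N_0\to N_1$ be multiplication in each summand. The sections in $\wedge^{m'}S_{e'}\otimes\bigotimes\wedge^{i_b}S_e$ generate $\Hh_g$ generically on $Z$. So a nonzero map $\Hh_g\otimes B\to\omega_Z$ gives a nonzero $\Psi:\wedge^mV\to N_0$, where $m=m'+\sum i_b$.

This $\Psi$ is a cocycle. Indeed, the Koszul relations among the sections $\wedge^{m'}S_{e'}$ hold in $(\wedge^{m'-1}M_{e'})(e')$. By \eqref{layer}, those among the sections $\wedge^{i_b}S_e$ hold in $E_e(g_b,i_b)$ modulo $g_b$.

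Put $h=\chi(\O_Z)+\delta(e'+tk)\le\dim V$. Multiplication by $\eta\ne0$ has rank $h-z(\eta)$ on $V$. So \eqref{codim} gives $\dim\mathcal R\le\kappa-1+\dim V-h$. By Green's theorem, $m\ge h-\kappa+1\ge\delta(e'+tk)+c_0$, a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of part \textup{(b)}]
Call a layer $E_d(f,j)$ \emph{deficient} if $j<\delta k$. Take $s_0$ from Prop.~\ref{minimal} with $\Hh=\O$, and enlarge it so that (V2) applies to $B$ with $s=s_0$. Choose $e\ge|c_0|+s_0\delta k$ so large that (V1), (V2), \eqref{gen} and Lemmas \ref{add}, \ref{drop} and \ref{count} apply in degrees $\ge e$. By Lemma \ref{fiber} and Prop.~\ref{minimal}(i), we may also assume that
\begin{equation}\label{few}
H^1\Big(B\otimes\bigotimes_{l=1}^{s_0}E_{d_l}(f_l,j_l)\Big)=0
\end{equation}
whenever $(f_l)$ is generic, all $d_l\ge e$, and all the layers are deficient.

\emph{Step 1: descent.} Let $m=p_2^-(d)+2\le\delta d+c_0$, and take a nonzero functional on $T^d_m(B)$ defined over $\mathbb K$. Apply Lemma \ref{add} repeatedly with generic forms. After $s$ steps we have a nonzero functional on
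\[T^{d-sk}_{m_s}\Big(B\otimes\bigotimes_{l=1}^sE_{d_l}(f_l,j_l)\Big),\qquad m_s=m-\sum_{l\le s}j_l,\quad d_l=d-(l-1)k.\]
Suppose $d-sk\ge e$ and at most $s_0$ layers are deficient. Then
\[m_s\le\delta(d-sk)+c_0+s_0\delta k\le c(d-sk),\]
so the lemmas continue to apply. The number of deficient layers cannot reach $s_0$. If it did, we could discard the others by Lemma \ref{drop}, and (V2) would contradict \eqref{few}.

We may therefore continue down to a degree $e'\in[e,e+k)$ and an index $m'$ with $1\le m'\le ce'$. Since fewer than $s_0$ layers are deficient, $m\ge\delta(d-e')-s_0\delta k$. This proves that $p_2^-(d)=\delta d+O(1)$. As $m\le\delta d+c_0$, it also shows that only boundedly many layers have $j_l>\delta k$.

\emph{Step 2: a polynomial family.} Suppose now that $B$ is tame and that $m<\delta d+c_0$ for infinitely many $d$. Passing to a subsequence, we may assume that $e'$, $m'$ and the indices $i_1,\dots,i_t$ of the deficient layers are constant. They satisfy the inequality of Lemma \ref{count}. Put $G=S_k^{\oplus t}$, and let $G^\circ$ be the open set of tuples of good forms. The bundles $\Hh_g$ with $g\in G^\circ$ satisfy the hypotheses of Prop.~\ref{minimal} uniformly. Let $\nu$ be the resulting constant. Put $\sigma=\nu+r(\delta^2+1)$ and $s=w\sigma$, where the large integer $w$ will be specified below, independently of $d$.

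Keep the deficient layers, together with $s$ layers having $j_l=\delta k$ and $d_l\ge d/2$. By conjugation we may assume that the forms of these $s$ layers are a fixed generic tuple $(f_1,\dots,f_s)$. Let $R$ and $Y$ be the ring and the variety attached to them. Discard all other layers, by evaluating the functional on suitable sections as Lemma \ref{drop} permits. By \eqref{gen} and (V1), we can also lower each deficient layer to degree $e$, by multiplying by a suitable product of linear forms, and keep the functional nonzero.

We now let the forms $g_1,\dots,g_t$ of the deficient layers vary. Put
\[\widetilde\Hh=(\wedge^{m'-1}M_{e'})(e')\otimes\bigotimes_b(\wedge^{i_b}M_e)(k),\]
\[N=\bigoplus_{d_1,\dots,d_s\ge e}H^1\Big(\widetilde\Hh\otimes B\otimes\bigotimes_{l=1}^sE_{d_l}(f_l,\delta k)\Big).\]
By \eqref{gen} and (V1), $N$ is generated over $R$ in degree $(e,\dots,e)$. The bundle $\Hh_g$ is the quotient of $\widetilde\Hh$ by the images of the maps $M_{e-k}\otimes\wedge^{i_b-1}M_e\to\wedge^{i_b}M_e$, which are linear in $g$. Let $Q$ be the corresponding quotient of $N\otimes\C[G]$. It is a finite $R\otimes\C[G]$-module, independent of $d$. By (V1) and Lemma \ref{fiber}, its sheaf has fiber $H^1(\Hh_g\otimes B[\gamma])$ at $(\gamma,g)\in Y\times G^\circ$.

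Before descending to the layers, the functionals of Lemma \ref{add} are polynomials of degree less than $m\le cd$ in each form. Their vanishing on the relations defining $\Hh_g$ is a polynomial identity. We have therefore constructed a nonzero polynomial $\lambda_d$ on $G$, of degree at most $tcd$, with the following properties. Its values lie in the dual of a graded piece of $N$ with all $d_l\ge d/2$, and as a $\C[G]$-linear functional it factors through $Q$.

\emph{Step 3: the support of $Q$.} Split $\{1,\dots,s\}$ into $w$ sets $I$ of size $\sigma$, with corresponding factors $R_I$ and $Y_I$. Let $\mathbf H$ be the Hilbert scheme of subschemes of $X$ having the Hilbert polynomial of some minimal curve. Let $\Xi_I\subset Y_I\times G^\circ$ be the set of $(\gamma,g)$ for which some $Z\in\mathbf H$ satisfies:
\begin{itemize}
\item $H^1(Z,\Hh_g\otimes B)\ne0$;
\item the cycle $[Z]\cdot D_l$ is supported in $\gamma_l$ for all but $\nu$ indices $l\in I$.
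\end{itemize}
All these intersections are proper, so both conditions are closed. Since $\mathbf H$ is projective, $\Xi_I$ is closed. By Prop.~\ref{minimal}(ii), the support of $Q$ over $G^\circ$ projects into every $\Xi_I$.

We claim that $\Xi_I$ contains no set $\{\gamma\}\times G^\circ$. Fix $\gamma$. The second condition forces each component of $[Z]$ to pass through at least $\delta^2+1$ points of $\gamma$. Distinct integral curves of degree at most $\delta$ have at most $\delta^2$ common points. So $[Z]$ has finitely many possible supports $C$. The first condition implies that the one-dimensional part of $Z$ is a minimal curve carrying $\Hh_g\otimes B$. For each $C$, the tuples $g$ that occur form a closed subset of $G^\circ$, and it is proper by Lemma \ref{count}. This proves the claim.

Take $\mu=\dim Y_I+1$ points $g^1,\dots,g^\mu\in G^\circ$, generic jointly with the $f_l$. By the claim and a dimension count, no $\gamma$ has $(\gamma,g^i)\in\Xi_I$ for all $i$. Let $\mathfrak j_I\subset R_I\otimes\C[G]$ be the ideal of the closure of $\Xi_I$. The values of its elements at $g^1,\dots,g^\mu$ have no common zero on $Y_I$. So they generate an ideal $\mathfrak c_I$ containing $(R_I)_{(u,\dots,u)}$ for some $u\ge1$. By conjugacy, $\mu$ and $u$ can be taken independent of $I$ and of $w$. We require $w>3u\mu(tc+1)$.

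\emph{Step 4: contradiction.} Let $0\ne h\in\C[G]$ vanish outside $G^\circ$, and let $\mathfrak j$ be the ideal generated by all the $\mathfrak j_I$. A fixed power of $h\mathfrak j$ kills $Q$ in all large multidegrees. Since $\lambda_d$ is a polynomial, we may cancel $h$, so a fixed power of $\mathfrak j$ kills $\lambda_d$. Multiplying $\lambda_d$ by boundedly many generators of $\mathfrak j$, we may assume that $\lambda_d\ne0$ and $\mathfrak j\lambda_d=0$. Its degree on $G$ is now at most $tcd+O(1)$, and all $d_l\ge d/2-O(1)$.

Apply Lemma \ref{poly} at each $g^i$. It shows that $\lambda_d$ is killed by $(\sum_I\mathfrak c_I)^b$ for some $b\le\mu tcd+O(1)$. Put $v=\lfloor d/3u\rfloor$. Then $wv\ge b$ for large $d$, and
\[R_{(uv,\dots,uv)}\subset\Big(\sum_I\mathfrak c_I\Big)^{wv}.\]
So $R_{(uv,\dots,uv)}$ kills $\lambda_d$. But $d_l-uv\ge e$, and $N$ is generated in degree $(e,\dots,e)$. Hence $\lambda_d=0$, a contradiction.
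\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
For any integral curve $C\subset X$, Riemann--Roch gives
\[h^1(C,K_X-B)=(B-K_X)\cdot C+p_a(C)-1>0.\]
So the minimal curves for $K_X-B$ are exactly the integral curves of least degree, and $K_X-B$ is tame. Now apply (b) and \eqref{dual}.
\end{proof}

\section{Examples}

We revisit two of the examples in \cite{Z}, and then prove part (c).

\subsection{Product of projective spaces}
Let $X=\P^s\times\P^t$, $A=\O(1,1)$ and $B=\O(u,v)$, with $u\ge t$ and $v\ge s$. The curves of least degree are the lines in the two factors. With $n=s+t$, part (a) gives
\[p^+_{n-1}(d)=\binom{d+s}{s}\binom{d+t}{t}-d-n-1+\max(s+u,t+v).\]
In Zhou's bound, the term subtracted from $h^0(L_d)$ is $\binom nsd+O(1)$.

\subsection{Grassmannian $\operatorname{Gr}(2,4)$}
Take the Pl\"ucker polarization and $B=\O(k)$ with $k\ge1$. By \eqref{h1}, a curve $Z$ carrying $B$ has degree at least $k+3$. If equality holds, then \eqref{h1} gives $h^0(\omega_Z(1-k))\le3$, and $\O_Z(1)$ embeds in $\omega_Z(1-k)$. So $Z$ lies in a plane and $\omega_Z\cong B|_Z$. Since $X$ contains planes, $\delta=k+3$ and $B$ is tame. Hence
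\[p_2^-(d)=\binom{d+2}2-\binom{d-k-1}2-2,\qquad p_3^+(d)=h^0(L_d)-d+k-2.\]
The first number is $(k+3)d+O(1)$. Zhou's bounds are $(2k+4)d+O(1)$ and $h^0(L_d)-2d+2k+2$ respectively.

\subsection{An endpoint that is not a polynomial}
We build a thickened hyperelliptic curve whose first syzygy depends on $d$ modulo $3$, and then place it in a fourfold.

\smallskip
\emph{The curve.} Let $\pi:C\to\P^1$ be hyperelliptic of genus $18$. Put $H=\pi^*\O(1)$, and let $\tau\in\operatorname{Pic}C$ have order $3$. Then
\begin{equation}\label{tau}
H^0(\tau^2\otimes H^3)=0.
\end{equation}
Indeed, for a divisor $D$ in this system, $3D\in|H^9|$ is pulled back from $\P^1$. Then so is $D$, which forces $\tau$ to be trivial.

The locus of effective classes of degree $16$ is irreducible. It is not invariant under a nonzero translation, because the theta divisor is not. So there is a line bundle $F$ of degree $16$ such that $F\otimes\tau$ is effective while $F$ and $F\otimes\tau^2$ are not. Put
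\[M=F\otimes H^{-4},\qquad B_C=\omega_C\otimes M^{-1}\otimes H^{-3}.\]
These have degrees $8$ and $20$. Since $\pi_*F=\O(-1)\oplus\O(-2)$, we get $\pi_*B_C=\O(1)\oplus\O$. Moreover $H^1(M^i\otimes B_C)=0$ for $i=0$ and for $i\ge2$.

Let $P_i$ be the polynomials of degree at most $i$ in the coordinate $x$ of $\P^1$, and let $Q_i$ be those in a second variable $v$. Let $Z=\operatorname{Spec}(\O_C\oplus M\otimes Q_1)$ be the split square-zero thickening. Extensions of $B_C$ to $Z$ are classified by $H^1(M)\otimes Q_1$, and
\[H^1(M)=H^0(B_C\otimes H^3)^*=(P_4\oplus P_3)^*.\]
Write $[x^i]$ for the coefficient of $x^i$. Let $B$ be the extension with class
\[([x^1],[x^2])\otimes1-([x^3],[x^1])\otimes v.\]

There is an exact sequence
\[0\to\omega_C\otimes B_C^{-1}\to\omega_Z\otimes B^{-1}\to H^3\otimes Q_1^*\to0,\]
whose connecting map is, up to sign, cup product with this class. So $N_0=\Hom(B,\omega_Z)$ consists of the pairs $(\sum a_ix^i,\sum b_ix^i)\in P_3^{\oplus2}$ with
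\[a_1=b_3,\qquad a_0=b_2,\qquad a_2=b_1.\]
Put
\[\Gamma(v,x)=(x+v^2)(v+x^2)=x^3+xv+x^2v^2+v^3.\]
Then $\theta\mapsto(\theta(\Gamma),\theta(v\Gamma))$ identifies $Q_4^*$ with $N_0$.

The elements of $N_0$ vanishing at $x=0$ and $x=\infty$ are the multiples of $(x^2,x)$. By semicontinuity, those vanishing at two general points of $C$ form a line. It is spanned by a pair $(q\ell_1,q\ell_2)$ with $\ell_1,\ell_2\in P_1$ independent. No nonzero element vanishes at three general points.

Let $A$ be the pullback of $H^\alpha\otimes\tau$ under the retraction $Z\to C$, where $\alpha\gg0$ is fixed. Write $L=A^d|_C$. Then
\[H^0(Z,A^d)=H^0(L)\oplus W\otimes Q_1,\qquad W=H^0(L\otimes M).\]
Put $w=\dim W=2\alpha d-9$ and $h_d=h^0(L)+w=4\alpha d-26$. By the Koszul presentation, $H^1(Z,\wedge^{m-1}M_{A^d}\otimes A^d\otimes B)$ is dual to the space of $m$-cocycles \eqref{cocycle} on $H^0(Z,A^d)$ with values in $N_0$.

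\begin{lem}\label{period}
Let $d\gg0$. A nonzero $m$-cocycle with $m<h_d$ exists if $d\equiv1\pmod3$, and none exists if $d\equiv2\pmod3$.
\end{lem}

\begin{proof}
Write $\Gamma=\sum_j\Gamma_j(v)x^j$. For a line bundle $\Lambda$ on $C$, let $\Theta(\Lambda,i)$ be the space of linear maps $\psi:Q_{i+3}\to H^0(\Lambda)$ such that
\[\sum_jx^j\psi(u\Gamma_j)=0\quad\text{for all }u\in Q_i.\]
A summand $\O(a)$ of $\pi_*\Lambda$, with $0\le a\le i$, contributes the kernel of multiplication by $\Gamma$ on $H^1(\P^1\times\P^1,\O(-i-5,a))$. This kernel is the space of sections of $\O(-i-2,a+3)$ on the curve $\Gamma=0$. Such sections vanish on the component $v=-x^2$, where the degree is negative. The other component meets it in a scheme of length $5$, which leaves $H^0(\P^1,\O(2a-i-1))$.

Thus $\Theta(L\otimes M,w)\ne0$ exactly when $\pi_*(L\otimes M)$ has a summand of degree at least $\alpha d-4$. This says that $F\otimes\tau^d$ is effective. Likewise $\Theta(L,w+1)\ne0$ exactly when $\tau^d\otimes H^3$ is effective. So the first space is nonzero for $d\equiv1$. By \eqref{tau}, both vanish for $d\equiv2$.

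\emph{Existence.} Let $0\ne\psi\in\Theta(L\otimes M,w)$. Define $\Psi:\wedge^{w-1}(W\otimes Q_1)\to Q_4^*$ by
\[\Psi(s_1\otimes u_1,\dots,s_{w-1}\otimes u_{w-1})(u)=\det\big(\psi(uu_1\cdots u_{w-1}),s_1,\dots,s_{w-1}\big).\]
It is nonzero, and it is a cocycle by Cramer's rule. Its exterior product with a generator of $\det H^0(L)^*$ is a nonzero $(h_d-1)$-cocycle.

\emph{Non-existence.} Let $\Psi$ be a nonzero $m$-cocycle with $m<h_d$. We show that one of the two spaces $\Theta$ is nonzero. After exterior multiplication by linear functionals we may assume $m=h_d-1$. Take the nonzero component $\Psi'$ with the fewest arguments in $H^0(L)$, say $h^0(L)-\nu$ of them. It has $w-1+\nu$ arguments in $W\otimes Q_1$, and by minimality it is a cocycle in these. Reducing \eqref{cocycle} modulo $\omega_C$ shows that it is also a cocycle in the arguments from $H^0(L)$, with $N_0$ viewed as a space of sections of $H^3\otimes Q_1^*$.

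We use two observations. First, restricting a cocycle to sections that vanish at a point $y$ makes its values vanish at $y$. Second, let $W'$ be the space of sections of a line bundle of large degree on $C$. A nonzero cocycle on $W'\otimes Q_1$ whose values vanish at two general points has at least $\dim W'+2$ arguments. Indeed, its values are multiples of one pair $(q\ell_1,q\ell_2)$, multiplication by this pair has rank $\dim W'+2$, and by \eqref{cocycle} this rank is at most the number of arguments.

The restriction of $\Psi'$ to the sections of $L$ vanishing at $\nu$ general points is nonzero. So the observations exclude $\nu\ge2$. If $\nu=1$, this restriction at a general point $y$ is a nonzero cocycle $\Psi_y$ on $W'\otimes Q_1$, with $W'=W$. If $\nu=0$, let $\Psi_y$ be the restriction to $W'\otimes Q_1$, with $W'=H^0(L\otimes M(-y))$. This too is nonzero for general $y$: in a basis of $W$ dual to $w$ general points, any $w-1$ basis vectors of $W\otimes Q_1$ all vanish at one of those points. In both cases $\Psi_y$ has $w'=\dim W'$ arguments, and its values vanish at $y$.

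By the observations, $\Psi_y$ vanishes whenever all its arguments vanish at a further general point. Choose a basis $s_1,\dots,s_{w'}$ of $W'$ dual to $w'$ general points. Then $\Psi_y$ is determined by the values $\Psi_y(s_1\otimes u_1,\dots,s_{w'}\otimes u_{w'})$.

Now take one more general point, and rescale the $s_i$ to have equal values there. The exterior product of $\Psi_y$ with the two evaluation functionals on $W'\otimes Q_1$ at that point is zero. Its component involving both $s_i$ and $s_j$ twice says that the values above are symmetric in $u_i$ and $u_j$. So, for arbitrary $s_i\in W'$,
\[\Psi_y(s_1\otimes u_1,\dots,s_{w'}\otimes u_{w'})(u)=\det(s_1,\dots,s_{w'})\,\beta_y(u_1\cdots u_{w'},u)\]
for a bilinear form $\beta_y$ on $Q_{w'}\times Q_4$.

The $\Gamma_j$ span $Q_3$. Hence \eqref{cocycle} with $s_0=s_1$ gives $\beta_y(u_1u',u_0u'')=\beta_y(u_0u',u_1u'')$. So $\beta_y$ factors through a functional $\psi_y$ on $Q_{w'+4}$. Since the values of $\Psi_y$ vanish at $y$, the functional $\psi_y$ kills $Q_{w'+1}\cdot\Gamma(v,\pi(y))$.

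Finally let $y$ vary, and recall that $\det M_\Lambda^*\cong\Lambda$. If $\nu=1$, the $\psi_y$ form a nonzero element of $\Theta(L,w+1)$. If $\nu=0$, they form a nonzero element of $\Theta(L\otimes M,w)$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)}]
The degrees of $A$ and $B$ on $C$ are even, and $\operatorname{Pic}^0Z$ is divisible. So we can write $A=A_1+A_2$ and $B=A_1-A_2$ on $Z$. Since $\alpha\gg0$, both $A_i$ are very ample. They embed $Z$ in $Y=\P^{r_1}\times\P^{r_2}\subset\P^r$, where $A$ and $B$ extend to $\O(1,1)$ and $\O(1,-1)$. Let $a_1=a_1(r,4\alpha)$ be the constant of Prop.~\ref{crude}.

Let $X\subset Y$ be cut out by $\dim Y-4$ general forms of degree $u\gg0$ vanishing on $Z$. By Bertini's theorem it is smooth away from $C$. Along $C$, the differentials of the equations are general sections of $\mathcal N(u)$, where $\mathcal N=\ker(N^*_{C/Y}\to M\otimes Q_1)$ has rank $\dim Y-3$. Such sections become dependent only in codimension two, so they are independent everywhere on $C$. Thus $X$ is a smooth connected fourfold, and
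\[0\to M'\to N^*_{C/X}\to M\otimes Q_1\to0\]
is exact for a line bundle $M'$ whose degree tends to infinity with $u$.

Containing an integral curve other than $C$ imposes at least $u-O(1)$ conditions on the equations. So for large $u$, the fourfold $X$ contains no integral curve of degree at most $a_1$ other than $C$.

Put $\F=I_{Z/X}\otimes B$. Its restriction to any curve supported on $C$ is a quotient of a sheaf filtered by line bundles $(M')^{i}\otimes M^j\otimes B_C$, with $i\ge1$ or $j\ge2$. These all have $H^1=0$. Prop.~\ref{crude} therefore gives $T^d_m(\F)=0$ for $m\le4\alpha d$. By (V1), $T^d_m(B)\cong T^d_m(B|_Z)$ in this range.

Since $M_d|_Z$ is the sum of $M_{A^d|_Z}$ and a trivial bundle, Lemma \ref{period} now gives, for $d\gg0$,
\[p_2^-(d)\le4\alpha d-29\quad\text{if }d\equiv1\pmod3,\qquad p_2^-(d)\ge4\alpha d-28\quad\text{if }d\equiv2\pmod3.\]
No polynomial in $d$ satisfies both inequalities.
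\end{proof}

\end{document}
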